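\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Maass forms and Andrews--Gordon polynomials]{On vector-valued $q$-hypergeometric Maass forms and Cohen's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Lovejoy, and Rolen constructed four families of $q$-hypergeometric series which list the positive Fourier coefficients of Maass cusp forms on unspecified congruence subgroups. Using Andrews--Gordon polynomials with arbitrary boundary conditions, and analogues for even moduli, we enlarge these families to representations of $\SL_2(\Z)$. This gives the exact level of each form and its expansion at every cusp. We extend Cohen's identity $\sigma(q^{-1})=-\sigma^*(q)$ to a reciprocity law between neighbouring moduli, which describes the series of negative coefficients at every root of unity. Inside the unit disc, a single Hecke operator takes the positive coefficients to the negative ones. We also identify the underlying Hecke characters and show that only finitely many of the forms are Hecke eigenforms.
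\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Our series are built from the finite sums $H_n(m,\ell,j;q)$, which we define first. Write $(a)_n=(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$. For an integer $m\ge2$ put $\kappa:=(m+1)/2$ and
\[
I_m:=\begin{cases}\Z\cap(0,\frac m2]&\text{if $m$ is odd},\\ \frac12\Z\cap(0,\frac m2]&\text{if $m$ is even}.\end{cases}
\]
Fix $\ell\in I_m$ and let $Z_i:=\ell+(i+1)\kappa+\Z$. For $L\ge1$ and $j\in Z_L$ with $0\le j\le\kappa$, set
\begin{equation}\label{hdef}
h_L(j):=\sum_{f_1,\dots,f_L}q^{-(f_1+2f_2+\dots+Lf_L)}\prod_{i:\,f_i=-1/2}\frac1{1+q^{i/2}},
\end{equation}
where the sum runs over $f_i\in Z_i$ with
\[
f_i\ge-\tfrac12,\qquad f_1<\ell,\qquad f_L<j,\qquad f_i+f_{i+1}\le\kappa-2 .
\]
Then, for $n\geq0$ and $j\in\ell+\Z$ with $0\le j\le\kappa$, define
\[
H_n(m,\ell,j;q):=q^{(n+1)((\kappa-2)n+j-1)}\,h_{2n+1}(j).
\]
For odd $m$ the product in \eqref{hdef} is empty, and $h_L(j)$ is the Andrews--Gordon polynomial of modulus $m$ (see \cite{Wa}) in the variable $q^{-1}$. For even $m$ and $\ell\in\Z$ we have $(-q)_nH_n\in\Z[q^{\pm1}]$. Lemma \ref{pair} below writes every $H_n$ as a $q$-hypergeometric double sum.

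Throughout, $d\in\{1,2\}$, and $m$ is odd if $d=2$. We put
\[
m':=m+d,\qquad D:=mm',\qquad N:=8D/d .
\]
For $(\ell,j)\in I_m\times I_{m'}$ let $\mu:=\frac{(m'-2j)^2}{8m'}-\frac{(m-2\ell)^2}{8m}$. Abbreviating $H_n(j):=H_n(m,\ell,j;q)$, we define
\[
F_{\ell,j}(q):=\begin{cases}
\displaystyle\sum_{n\ge0}(-1)^nq^{\binom{n+1}2}(q)_nH_n(j)&\text{if }d=2,\\
\displaystyle2\sum_{n\ge0}(-1)^n(q^2;q^2)_nH_n(j)&\text{if }d=1,\ j-\ell\in\Z,\\
\displaystyle\sum_{n\ge0}(-1)^nq^{\frac n2}(q)_n(-q^{\frac12})_n\Big(H_n(j+\tfrac12)+q^{\frac12}H_n(j-\tfrac12)\Big)&\text{if }d=1,\ j-\ell\notin\Z.
\end{cases}
\]
For $|q|<1$ the second series means the average of the limits of its even and odd partial sums.

Since $H_n(2,1,1;q)=1/(-q)_n$, the case $m=2$, $\ell=j=1$ is the first of the two series
\[
\sigma(q)=2\sum_{n\ge0}(-1)^n(q)_n,\qquad \sigma^*(q)=-2\sum_{n\ge0}q^{n+1}(q^2;q^2)_n
\]
of Andrews, Dyson, and Hickerson \cite{ADH}. Cohen \cite{Co} showed that $\sigma$ and $\sigma^*$ list the positive and negative coefficients of a Maass waveform attached to a Hecke character of $\Q(\sqrt6)$, and that $\sigma(q^{-1})=-\sigma^*(q)$ at roots of unity. Zagier \cite{Za} made this one of his first examples of a quantum modular form. Further series of the same kind are treated in \cite{BN,KRW,LNR}.

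Let $\tau=u+iv$, $e(x):=e^{2\pi ix}$, and $q^x:=e(x\tau)$. A Maass cusp form $G$ of eigenvalue $1/4$ on $\Gamma(N)$ has a Fourier expansion, to which we attach two $q$-series:
\[
G(\tau)=v^{\frac12}\sum_{n\ne0}A(n)K_0\Big(\frac{2\pi|n|v}N\Big)e\Big(\frac{nu}N\Big),\qquad G^\pm(\tau):=\sum_{n>0}A(\pm n)q^{\frac nN}.
\]
Bringmann, Lovejoy, and Rolen \cite{BLR} introduced series $F_i(k,\ell;q)$ for $1\le i\le4$ and $1\le\ell\le k$. Their main theorem says that each of them, suitably normalized, is $G^+$ for a cusp form on some congruence subgroup. In our notation, with $m=2k+1$, these series are
\begin{equation}\label{old}
F_1=F_{\ell,1},\quad F_3=-F_{\ell,k+1}\quad(d=2),\qquad F_2=\tfrac12F_{\ell,1},\quad F_4=-F_{\ell,k+1}\quad(d=1).
\end{equation}
In Questions 1, 2, and 5 of their paper they ask about the negative coefficients and their relation to $q\mapsto q^{-1}$, about the other cusps, and about Hecke characters and multiplicativity. Our first result extends their theorem, determines the level, and settles Question 2.

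\begin{theorem}\label{thm1}
For each $(\ell,j)\in I_m\times I_{m'}$ there is a Maass cusp form $G_{\ell,j}$ of eigenvalue $1/4$ with
\[
G_{\ell,j}^+(\tau)=q^\mu F_{\ell,j}(q).
\]
It is invariant under $\Gamma(N')$ if and only if $N\mid N'$. The forms $G_{\ell,j}(\tau)$, together with the forms $G_{\ell,j}(\tau+1)$ for $j-\ell\notin\Z$, are a basis of a space $\mathcal V$ which is stable under $\SL_2(\Z)$. The action is given in Proposition \ref{maass}. For $d=2$ it reads $G_{\ell,j}(\tau+1)=e(\mu)G_{\ell,j}(\tau)$ and
\begin{equation}\label{Smatrix}
G_{\ell,j}\Big(-\frac1\tau\Big)=-\frac4{\sqrt D}\sum_{(\ell',j')\in I_m\times I_{m'}}(-1)^{\ell+\ell'+j+j'}\sin\Big(\frac{2\pi\ell\ell'}m\Big)\sin\Big(\frac{2\pi jj'}{m'}\Big)G_{\ell',j'}(\tau).
\end{equation}
\end{theorem}

\begin{remark}
For $m=2k+1$ the $4k$ series in \eqref{old} are thus among $3k(k+1)$ series which describe these Maass forms at all cusps. Even $m$ gives further families. For $m=3$ and $d=2$ the representation is that of the Rogers--Ramanujan functions.
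\end{remark}

We turn to the negative coefficients. For integers $\ell$ and $j$, define the dual series
\[
F^*_{\ell,j}(q):=\begin{cases}
\displaystyle\sum_{n\ge0}q^{n+1}(q)_nH_n(m',j,\ell;q)&\text{if }d=2,\\
\displaystyle2\sum_{n\ge0}q^{n+1}(q^2;q^2)_nH_n(m',j,\ell;q)&\text{if }d=1.
\end{cases}
\]
Here the modulus has changed from $m$ to $m'$, and the two boundary conditions have been exchanged. The $n$-th terms of $F_{\ell,j}$ and $F^*_{\ell,j}$ are divisible by $(q)_n$ in $\Z[q^{\pm1}]$, so both series define elements of the Habiro ring $\varprojlim\Z[q]/((q)_n)$.

\begin{theorem}\label{thm2}
\textup{(i)} Let $(\ell,j)\in I_m\times I_{m'}$ be a pair of integers. In the Habiro ring we have
\begin{equation}\label{recip}
F_{\ell,j}(q^{-1})=F^*_{\ell,j}(q).
\end{equation}
If $\zeta$ is any root of unity and $q=\zeta e^{-t}$, then as $t\to0^+$ there are asymptotic expansions
\[
q^{-\mu}G^+_{\ell,j}\sim F_{\ell,j}(q),\qquad q^{\mu}G^-_{\ell,j}\sim-F^*_{\ell,j}(q),
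\]
where the right-hand sides are expanded termwise as formal power series in $t$.

\textup{(ii)} There are infinitely many primes $p=Db^2-a^2$ with $a\equiv1\pmod{4D/d}$ and $b\equiv0\pmod{4/d}$. For each such $p$ and every $G\in\mathcal V$,
\begin{equation}\label{heckeneg}
2G^-(\tau)=G^+(p\tau)+\frac1p\sum_{c=0}^{p-1}G^+\Big(\frac{\tau+Nc}p\Big).
\end{equation}
\end{theorem}

\begin{remarks}
(1) For $m=2$, equation \eqref{recip} is Cohen's identity. Dousse and Lovejoy \cite{DL} have embedded that identity in infinite families by means of the Bailey chain. Hecke operators on Cohen's form were studied by Lee \cite{Le}.

(2) Part (ii) writes $G^-_{\ell,j}$ in terms of $p+1$ specializations of $F_{\ell,j}$. The second expansion in part (i) is in general \emph{not} an equality for $|q|<1$; see Section \ref{outlook}.

(3) In \cite{BLR}, radial limits and cuspidality are deduced from the termination of the series at roots of unity. Termination alone does not determine radial limits: the series with partial sums $(q^{n+1})_n$ equals $1$ in the disc and $0$ in the Habiro ring. We therefore prove both properties directly.
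\end{remarks}

For the last result let $\cO:=\Z[\sqrt D]$ and $\ff:=(4\sqrt D/d)\cO$, and let $h$ be the class number of the order $\cO$. The letter $\fa$ denotes an ideal of $\cO$ with norm prime to $2D$. Let $\mathcal C$ be the group generated by these ideals, modulo the subgroup generated by the $\lambda\cO$ with $\lambda\in1+\ff$ and $\Nm\lambda>0$. This is a quotient of a ray class group of $\Q(\sqrt D)$, so its characters are Hecke characters of finite order. Let $T_p$ act on coefficients by $A(n)\mapsto A(pn)+A(n/p)$, where $A(x):=0$ for $x\notin\Z$.

\begin{theorem}\label{thm3}
Let $A(n)$ be the coefficients of $G_{\ell,j}$, and put $a_\Omega(n):=\sum_{\Nm\fa=n}\Omega(\fa)$.

\textup{(i)} For each $n_0\ne0$ there are constants $c_\Omega(n_0)$, given in \eqref{cOmega}, such that
\[
A(n_0n)=\sum_{\Omega\in\widehat{\mathcal C}}c_\Omega(n_0)a_\Omega(n)\qquad\text{for all $n>0$ prime to $2Dn_0$.}
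\]

\textup{(ii)} If $d=2$ and $\gcd(\ell,m)=\gcd(j,m')=1$, then for all $n>0$,
\[
A(n)+A(-n)=\frac{2(-1)^{\ell+j+1}}{\varphi(D)\,h}\sum_{\omega,\omega'}\overline{\omega(2\ell)\omega'(2j)}\sum_\Omega a_\Omega(n).
\]
Here $\omega$ and $\omega'$ run through the odd Dirichlet characters modulo $m$ and $m'$, and $\Omega$ runs through the $h$ characters with $\Omega((a+b\sqrt D)\cO)=(-1)^b\omega(a)\omega'(a)$.

\textup{(iii)} The forms $T_pG_{\ell,j}$, for primes $p\equiv1\pmod N$, span a space of dimension at least $m^{1-o(1)}$ as $m\to\infty$, uniformly in $d,\ell,j$. In particular, over all $m$, only finitely many $G_{\ell,j}$ are eigenfunctions of all these operators.
\end{theorem}

Section \ref{prelim} collects the facts we need on Bailey pairs, theta functions, and asymptotic expansions. The theorems are proved in Section \ref{proofs}, and Section \ref{outlook} describes what remains open.

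\section{Preliminaries}\label{prelim}

\subsection{Bailey pairs}
We call $(\alpha_r,\beta_n)$ a \emph{Bailey pair} if
\[
\beta_n=\sum_{r=0}^n\frac{\alpha_r}{(q)_{n-r}(q)_{n+r+1}}.
\]
This is the usual notion relative to $q$, with $\alpha_r$ multiplied by $1-q$. By Bailey inversion \cite[Chapter 3]{An}, it is equivalent to
\begin{equation}\label{inv}
(-1)^rq^{-\binom r2}\alpha_r=(1-q^{2r+1})\sum_{n\ge0}\phi_n(r)q^n\beta_n,\qquad \phi_n(r):=(q^{-r})_n(q^{r+1})_n .
\end{equation}
Put $\delta_n:=(-1)^nq^{\binom{n+1}2}(q)_n$ if $d=2$, and $\delta_n:=2(-1)^n(q^2;q^2)_n$ if $d=1$.

\begin{lemma}\label{bailey}
Let $0<|q|<1$, and let $(\alpha_r,\beta_n)$ be a Bailey pair with $\alpha_r=O(|q|^{r^2/2-Cr})$ for some $C$. Then
\begin{align}
\sum_{n\ge0}\delta_n\beta_n&=\sum_{r\ge0}(-1)^rq^{(d-1)\binom{r+1}2}\alpha_r,\label{b1}\\
\sum_{n\ge0}(-1)^nq^{\frac n2}(q)_n(-q^{\frac12})_n\beta_n&=\sum_{r\ge0}\frac{(-1)^rq^{\frac r2}}{1+q^{r+\frac12}}\alpha_r,\label{b2}
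\end{align}
where the left side of \eqref{b1} is averaged if $d=1$.
\end{lemma}

\begin{proof}
For $|z|<1$, Bailey's lemma \cite[Chapter 3]{An} gives
\[
\sum_{n\ge0}(q)_n(q/z)_nz^n\beta_n=\sum_{r\ge0}\frac{(q/z)_rz^r}{(z)_{r+1}}\alpha_r .
\]
Take $z\to0$, $z\to-1$, and $z=-q^{1/2}$. Near $z=-1$ the sequence $(q)_n(q/z)_n\beta_n$ converges geometrically, uniformly in $z$, so the left side tends to the averaged sum.
\end{proof}

\subsection{Theta functions and related notation}
For $r,s\in\Z/2\Z$, let $V_n(r,s)$ be the space of even functions $\chi$ on $\Z$ which are supported on $r+2\Z$ and satisfy $\chi(X+2n)=(-1)^s\chi(X)$. The Fourier transform
\[
\widehat\chi(X):=\frac1{\sqrt{4n}}\sum_{Z\bmod 4n}\chi(Z)e\Big(\frac{XZ}{4n}\Big)
\]
maps $V_n(r,s)$ onto $V_n(s,r)$. Multiplication by $e(\pm X^2/8n)$ maps it onto $V_n(r,r+s+n)$. Both operations therefore preserve
\[
W_n:=\begin{cases}V_n(1,1)&\text{if $n$ is odd},\\ V_n(0,1)\oplus V_n(1,0)\oplus V_n(1,1)&\text{if $n$ is even},\end{cases}
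\]
and for even $n$ they permute the three summands transitively. For $j\in I_n$ set
\[
\chi_{n,j}(X):=\sum_{R\text{ odd}}(-1)^{\frac{R-1}2}\big([X=nR-2j]+[-X=nR-2j]\big),
\]
where $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one. These functions are a basis of $V_n(1,1)$ for odd $n$, and of $V_n(0,1)\oplus V_n(1,1)$ for even $n$. Summing over $R=\pm1$ gives
\begin{equation}\label{chihat}
\widehat\chi_{n,j}(X)=\frac2{\sqrt n}\sin\Big(\frac{\pi X}2\Big)\sin\Big(\frac{\pi jX}n\Big).
\end{equation}

We view $W:=W_{m'}\otimes W_m$ as a space of functions $w(X,Y)$. They are supported on the lattice $X\equiv Y\pmod d$, which we identify with $\cO$ by
\[
X=a+m'b,\qquad Y=a+mb,\qquad \xi=a+b\sqrt D=\frac{X\sqrt m+Y\sqrt{m'}}{\sqrt m+\sqrt{m'}} .
\]
Note that $D$ is not a square. We use the quadratic form and the unit of norm one
\[
Q:=\frac{X^2}{8m'}-\frac{Y^2}{8m}=-\frac{\Nm\xi}N,\qquad \varepsilon:=\frac{\sqrt{m'}+\sqrt m}{\sqrt{m'}-\sqrt m}=\frac{m+m'+2\sqrt D}d\in\cO.
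\]
The dual of $\cO$ with respect to $Q$ is $\ff$. In the coordinates $(X,Y)$ it is spanned by $(4m',0)$ and $(0,4m)$ if $d=1$, and by $(2m',\pm2m)$ if $d=2$. Thus $\ff$ is an even lattice of signature $(1,1)$ and level $N$, and each $w\in W$ is a function on its discriminant group $\cO/\ff$.

Write $\overline\xi:=a-b\sqrt D$. For real $t$, the Siegel theta function
\[
\Theta_w(\tau,t):=v^{\frac12}\sum_{\xi\in\cO}w(\xi)e(Qu)\exp\Big(-\frac{\pi v}N\big(\xi^2e^{-2t}+\overline\xi^{\,2}e^{2t}\big)\Big)
\]
transforms under the Weil representation \cite[Theorem 4.1]{Bo}. That is,
\begin{equation}\label{theta}
\Theta_w(\tau+1,t)=\Theta_{e(Q)w}(\tau,t),\qquad\Theta_w(-1/\tau,t)=\Theta_{\widehat w}(\tau,t),
\end{equation}
where $\widehat{\chi\otimes\psi}:=\widehat\chi\otimes\widehat\psi$. The Weil representation of an even lattice of even rank and level $N$ is trivial on $\Gamma(N)$ (see \cite{Sc}). Hence $\Theta_w$ is $\Gamma(N)$-invariant.

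\subsection{Asymptotic expansions and the maps $G\mapsto G^\pm$}
The next lemma goes back to Lewis and Zagier \cite{LZ,Za}. We include a proof for the groups considered here.

\begin{lemma}\label{LZ}
Let $G$ be a Maass cusp form of eigenvalue $1/4$ on $\Gamma(N)$, and let $x\in\Q$. There is a formal power series $\Phi$ such that, as $t\to0^+$,
\[
G^+\Big(x+\frac{it}{2\pi}\Big)\sim\Phi(t),\qquad G^-\Big(-x+\frac{it}{2\pi}\Big)\sim-\Phi(-t).
\]
\end{lemma}

\begin{proof}
Put $L_\pm(s):=\sum_{n>0}A(\pm n)e(\pm nx/N)(n/N)^{-s}$. For large $\operatorname{Re}s$,
\begin{align*}
\int_0^\infty G(x+iv)v^{s-\frac32}dv&=\tfrac14\pi^{-s}\Gamma(\tfrac s2)^2\big(L_+(s)+L_-(s)\big),\\
\int_0^\infty\frac{\partial G}{\partial u}(x+iv)v^{s-\frac12}dv&=\tfrac i2\pi^{-s}\Gamma(\tfrac{s+1}2)^2\big(L_+(s)-L_-(s)\big).
\end{align*}
By cuspidality, the integrands and their derivatives decay rapidly at both ends. So the integrals are entire and decay rapidly in vertical strips. It follows that $L_\pm$ are entire and, by Stirling's formula, that $\Gamma(s)L_\pm(s)$ decay rapidly in vertical strips. The poles of the gamma factors force $L_-(-k)=-(-1)^kL_+(-k)$ for integers $k\ge0$. By Mellin inversion the two expansions are $\sum_{k\geq 0}L_\pm(-k)(-t)^k/k!$.
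\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{thm1}}
We obtain the Maass forms by integrating $\Theta_w$ along a closed geodesic. This recovers the construction of Maass \cite{Ma}. Li and Roehrig \cite{LR} explain its relation to the functions of Zwegers \cite{Zw} used in \cite{BLR}.

\begin{proposition}\label{maass}
For $w\in W$, the function $G_w(\tau):=\frac14\int_0^{\log\varepsilon}\Theta_w(\tau,t)\,dt$ is a Maass cusp form of eigenvalue $1/4$ on $\Gamma(N)$, and
\[
G_w(\tau+1)=G_{e(Q)w}(\tau),\qquad G_w(-1/\tau)=G_{\widehat w}(\tau).
\]
Its coefficients are
\begin{equation}\label{coef}
A_w(n)=\frac14\sum_{\substack{\xi\in\cO/\varepsilon^{\Z}\\ \Nm\xi=-n}}w(\xi)=\frac14\sideset{}{'}\sum_{NQ(X,Y)=n}w(X,Y).
\end{equation}
The last sum is restricted to $m'|Y|\le m|X|$ if $n>0$ and to $|X|\le|Y|$ if $n<0$, and terms with equality are halved. The map $w\mapsto G_w$ is injective.
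\end{proposition}

\begin{proof}
Conjugation sends $(X,Y)$ to $(X-2m'b,Y-2mb)$. It therefore multiplies $w\in V_{m'}(r_1,s_1)\otimes V_m(r_2,s_2)$ by $(-1)^{(s_1+s_2)b}$. If $d=2$, then $s_1=s_2$. If $d=1$, then $b\equiv r_1+r_2\pmod 2$ on the support of $w$, and one of the pairs $(r_i,s_i)$ is $(1,1)$ while the other is not $(0,0)$. In both cases the sign is $+1$, so $w(\overline\xi)=w(\xi)$ for all $w\in W$. The map $X\mapsto-X$ is $\xi\mapsto\overline\xi/\varepsilon$ and also preserves $w$. Hence $w(\varepsilon\xi)=w(\xi)$. Moreover $w(0)=0$, since one of $m,m'$ is odd.

We can now unfold the integral. Since $\int_{-\infty}^\infty e^{-x\cosh2t}dt=K_0(x)$, we obtain a Bessel expansion with no constant term and with the first formula in \eqref{coef}. The second formula is the choice of the fundamental domain $\varepsilon^{-2}\le|\xi/\overline\xi|\le1$. The transformation laws and the $\Gamma(N)$-invariance are inherited from \eqref{theta}. Every $\SL_2(\Z)$-translate of $G_w$ is $G_{w'}$ for some $w'\in W$ and so has no constant term. Thus $G_w$ is a cusp form.

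Suppose that the kernel of $w\mapsto G_w$ is nonzero. We claim that it contains a nonzero element of $V_{m'}(1,1)\otimes V_m(1,1)$. For $d=2$ this space is all of $W$. For $d=1$, the space $W$ has three summands, indexed by the types $(0,1),(1,0),(1,1)$ for the even modulus. The first contributes only to even $n$ in \eqref{coef}, and the others only to odd $n$. So the kernel is stable under projection to the first summand. It is also stable under $\SL_2(\Z)$, which permutes the summands transitively, and the claim follows.

The equations $A_w(n)=0$ have rational coefficients, so we may take this element $w$ to have integer values, not all even. It is supported on odd $X,Y$ and is even in each variable. Hence \eqref{coef} gives $A_w(-Z^2)\in\frac12w(Z,Z)+\Z$, and $w(Z,Z)$ is even for every odd $Z$. As $\gcd(m,m')=1$, every pair of odd integers is congruent to some $(Z,Z)$ modulo $(2m',2m)$. So all values of $w$ are even, which is a contradiction.
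\end{proof}

Next we construct the Bailey pairs. Let
\[
P(x):=\frac{\sgn x}2\sum_{|Y|<|x|}\chi_{m,\ell}(Y)\,q^{\frac{(m-2\ell)^2-Y^2}{8m}}.
\]
This is an odd step function of $x$, whose jump at an integer $Y$ is the summand with that index. With $R=2r+1$, put
\begin{equation}\label{alpha}
\alpha_r(j,y):=q^{\kappa r(r+1)}\Big(q^{-jr}P(mR-2j+y)-q^{j(r+1)}P(mR+2j-y)\Big).
\end{equation}
This sequence satisfies the growth condition of Lemma \ref{bailey}. For odd $m$ and $j=1$, the following Bailey pair is the one relative to $q$ in \cite[Lemma 3.1]{BLR}, which builds on \cite{HL}.

\begin{lemma}\label{pair}
Let $\ell\in I_m$ and $j\in\ell+\Z$ with $0\le j\le\kappa$, and let $0<|y|<2$. Then $(\alpha_r(j,y),H_n(m,\ell,j;q))$ is a Bailey pair.
\end{lemma}

\begin{proof}
For $R\equiv L\pmod2$ let $K_L(R):=1/\big((q)_{(L-R)/2}(q)_{(L+R)/2}\big)$, which is $0$ for $|R|>L$. For $L\ge1$ and any $j\in Z_L$ set
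\[
B_L(j):=\sum_{R\equiv L\ (2)}q^{\kappa R^2/4-jR/2}\,P(mR-2j+y)\,K_L(R),
\]
where $|y|<2$ and $y\notin L+1+2\Z$.

We first show that $B_L(j)$ does not depend on $y$. The function $y\mapsto P(mR-2j+y)$ can jump only at integers $i\equiv L+1\pmod2$. Write $R=L-2k$ and use $\chi_{m,\ell}(Y-2m)=-\chi_{m,\ell}(Y)$. The jump of $B_L(j)$ at $y=i$ is then a multiple of
\[
\sum_{k=0}^L\frac{(-1)^kq^{\binom k2+k(1+i-L)/2}}{(q)_k(q)_{L-k}}=\frac{(q^{(1+i-L)/2})_L}{(q)_L},
\]
by the $q$-binomial theorem. This vanishes for $|i|\le L-1$, which covers $i=0$ for odd $L$ and $i=\pm1$ for even $L$.

Replacing $(R,y)$ by $(-R,-y)$ now gives $B_L(-j)=-B_L(j)$. For $L\ge2$, take $y=\frac12$ in $B_L(j)$ and $y=-\frac32$ in $B_L(j-1)$. Since $(1-q^{(L+R)/2})K_L(R)=K_{L-1}(R-1)$, we get
\[
B_L(j)-q^{L/2}B_L(j-1)=\sum_Rq^{\kappa R^2/4-jR/2}P(mR-2j+\tfrac12)K_{L-1}(R-1).
\]
After the shift $R\mapsto R+1$, the right side is $q^{\kappa/4-j/2}B_{L-1}(j-\kappa)$ with $y=-\frac12$. Hence
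\begin{equation}\label{Brec}
B_L(j)-q^{L/2}B_L(j-1)=-q^{\kappa/4-j/2}B_{L-1}(\kappa-j).
\end{equation}

We claim that for $j\in Z_L$ with $0\le j\le\kappa$,
\begin{equation}\label{Bh}
B_L(j)=(-1)^{L-1}q^{\kappa L^2/4+jL/2-\binom{L+1}2}\,h_L(j).
\end{equation}
Both sides vanish for $j=0$. Let $L=1$ and $j>0$. The values $P(m-2j+\frac12)$ and $P(m+2j-\frac12)$ are both $1$ if $j\le\ell$, and they are $0$ and $1-q^{-\ell}$ if $j>\ell$. So both sides of \eqref{Bh} equal $q^{\kappa/4+j/2}(q^{-\min(j,\ell)}-1)/(1-q)$. For $L\ge2$, separating the terms with $f_L=j-1$ in \eqref{hdef} gives
\begin{align*}
h_L(j)-h_L(j-1)&=q^{-(j-1)L}h_{L-1}(\kappa-j)&&(j\ge1),\\
(1+q^{L/2})h_L(j)&=q^{-(j-1)L}h_{L-1}(\kappa-j)&&(j=\tfrac12).
\end{align*}
Under \eqref{Bh} these relations become \eqref{Brec}, where for $j=\frac12$ we use that $B_L$ is odd. So \eqref{Bh} follows by induction on $L$ and $j$.

For $L=2n+1$, equation \eqref{Bh} says $q^{j/2-\kappa/4}B_{2n+1}(j)=H_n(m,\ell,j;q)$. Combining the terms $R=\pm(2r+1)$ gives the lemma.
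\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $w:=\chi_{m',j}\otimes\chi_{m,\ell}$ and $G_{\ell,j}:=G_w$, and put $y:=2dj/m'$. Then $0<y<2$, and $0<y<1$ if $j-\ell\notin\Z$. For $X=m'R\mp2j$ with $R$ odd we have $mX/m'=mR\mp(2j-y)$, which is not in the support of $\chi_{m,\ell}$. So no term of \eqref{coef} with $n>0$ is halved. Summing first over $Y$, we find
\begin{equation}\label{plus}
q^{-\mu}G_{\ell,j}^+=\sum_{r\ge0}(-1)^rq^{(d-1)\binom{r+1}2}\alpha_r(j,y).
\end{equation}
If $j-\ell\in\Z$, this equals $F_{\ell,j}$ by Lemma \ref{pair} and \eqref{b1}. Otherwise $d=1$, and \eqref{alpha} gives
\[
\alpha_r(j+\tfrac12,y+1)+q^{\frac12}\alpha_r(j-\tfrac12,y-1)=q^{-\frac r2}\big(1+q^{r+\frac12}\big)\alpha_r(j,y).
\]
Lemma \ref{pair} applies to both terms on the left, so \eqref{plus} equals $F_{\ell,j}$ by \eqref{b2}.

The statements about $\mathcal V:=\{G_w:w\in W\}$ follow from Proposition \ref{maass} and the description of $W_n$. For odd $n$ we have $\widehat\chi_{n,j}=\sum_{j'\in I_n}\widehat\chi_{n,j}(n-2j')\chi_{n,j'}$, so \eqref{chihat} gives \eqref{Smatrix}.

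It remains to determine the level. If $|X|\le|Y|$, then $-NQ\ge Y^2$, with equality only for $|X|=|Y|$. By \eqref{coef} and \eqref{chihat},
\begin{equation}\label{first}
A_{\widehat w}(-1)=\tfrac12\widehat w(1,1)=\frac2{\sqrt D}\sin\Big(\frac{\pi j}{m'}\Big)\sin\Big(\frac{\pi\ell}m\Big)\ne0 .
\end{equation}
If $G_w$ is invariant under the normal subgroup $\Gamma(N')$, then $G_{\widehat w}$ is invariant under $\tau\mapsto\tau+N'$. By \eqref{first} this forces $N\mid N'$.
\end{proof}

For $m=2k+1$ and $j\in\{1,k+1\}$, comparing \eqref{plus} with the double sums in \cite[Proposition 3.2]{BLR} gives \eqref{old}.

\subsection{Proof of Theorem \ref{thm2}}
For part (i) we sum the series $G^+_{\ell,j}$ in its two possible orders.

\begin{proposition}\label{radial}
Let $\ell,j$ be integers, let $\zeta$ be a root of unity, and let $q=\zeta e^{-t}$ with $t\to0^+$. In the sense of Theorem \ref{thm2}, the following hold.

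\textup{(a)} If $m$ is odd or $\zeta=1$, then $q^{-\mu}G^+_{\ell,j}\sim F_{\ell,j}(q)$.

\textup{(b)} If $m'$ is odd or $\zeta=1$, then $q^{-\mu}G^+_{\ell,j}\sim F^*_{\ell,j}(q^{-1})$.
\end{proposition}

\begin{proof}
(a) Put
\[
g_r:=(-1)^rq^{-\binom r2}\alpha_r(j,y),\qquad J_r:=(-1)^rq^{m\binom{r+1}2}P(m(2r+1)).
\]
By \eqref{plus}, $q^{-\mu}G^+_{\ell,j}=\sum_{r\geq 0}q^{d\binom{r+1}2-r}g_r$. Applying Lemma \ref{pair} and \eqref{inv} with last index $j$ and with last index $1$ gives
\begin{equation}\label{newton}
g_r=(1-q^{2r+1})\sum_{n\ge0}\phi_n(r)q^nH_n(j),\qquad J_r=\sum_{n\ge0}\phi_n(r)q^nH_n(1).
\end{equation}
For fixed even $c$, the jump of $P$ at $m(2r+1)-c$, multiplied by $(-1)^rq^{m\binom{r+1}2}$, is $q^{cr/2}$ times a factor independent of $r$. Consequently
\begin{equation}\label{rel}
\begin{aligned}
J_r+q^{mr}J_{r-1}&=q^{\ell r}+q^{(m-\ell)r}&&(r\ge1),\\
g_r-\big(q^{(1-j)r}-q^{(1+j)r+j}\big)J_r&=U(q^r)&&(r\geq0),
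\end{aligned}
\end{equation}
for a fixed Laurent polynomial $U$ over $\Z[q^{\pm1}]$.

Fix an integer $E\ge1$, and let $n_0$ be $E$ times the order of $\zeta$. Let $g_r^\flat$ and $J_r^\flat$ be the sums \eqref{newton} truncated to $n<n_0$. They are Laurent polynomials in $q^r$, and by the hypothesis their coefficients are holomorphic at $t=0$. Now $\phi_n(r)$ is divisible by $(q)_{2n}$, hence by $(q)_n(-q)_n$, so $\phi_n(r)H_n$ is divisible by $(q)_n$. Thus $g_r-g_r^\flat$ and $\eta_r:=J_r-J_r^\flat$ are $O(t^E)$ for each fixed $r$.

By \eqref{rel}, the two expressions
\begin{equation}\label{err}
\eta_r+q^{mr}\eta_{r-1},\qquad g_r-g_r^\flat-\big(q^{(1-j)r}-q^{(1+j)r+j}\big)\eta_r
\end{equation}
are fixed Laurent polynomials in $q^r$ with holomorphic coefficients. Their $E$-th derivatives in $t$ are therefore $O((r+1)^Ee^{Cr|t|})$, where $C$ denotes constants independent of $r$ and $t$. Since both expressions vanish to order $E$ at $t=0$, Taylor's theorem bounds them by $O(M_r)$, where
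\[
M_r:=\big((r+1)|t|\big)^Ee^{Cr|t|}.
\]
This bound is uniform in $r$ and in small real $t$ of either sign.

For $t>0$ we have $|q|<1$. As $\eta_0=0$, it follows that $\eta_r\ll rM_r$, and so
\begin{equation}\label{bound}
\sum_{r\ge0}\big|q^{d\binom{r+1}2-r}(g_r-g_r^\flat)\big|\ll\sum_{r\ge0}(r+1)^{E+1}t^Ee^{Crt-r^2t/2}\ll t^{E/2-1}.
\end{equation}
On the other hand, \eqref{inv} and \eqref{b1} show that every finitely supported sequence $\beta_n$ satisfies
\begin{equation}\label{finite}
\sum_{r\ge0}q^{d\binom{r+1}2-r}(1-q^{2r+1})\sum_n\phi_n(r)q^n\beta_n=\sum_n\delta_n\beta_n .
\end{equation}
Hence $q^{-\mu}G^+_{\ell,j}=\sum_{n<n_0}\delta_nH_n(j)+O(t^{E/2-1})$. Since $E$ is arbitrary, (a) follows.

(b) Let $P'$, $g'_r$, and $J'_r$ be the quantities above formed with $(m',j,\ell;q^{-1})$ in place of $(m,\ell,j;q)$, and with $y=-2d\ell/m\in(-2,0)$. The limit $P'(\infty)$ exists because $|q|<1$. Let $\widetilde g_r$ and $\widetilde J_r$ arise from $g_r'$ and $J_r'$ by replacing each value $P'(x)$ in their definitions by $P'(x)-P'(\infty)$. Summing first over $X$ in \eqref{coef} gives
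\[
q^{-\mu}G^+_{\ell,j}=-\sum_{r\ge0}q^{d\binom{r+1}2+r}\,\widetilde g_r .
\]
The left sides of \eqref{rel} involve only differences of values of $P$. So the primed versions of \eqref{rel} also hold for $\widetilde g_r$ and $\widetilde J_r$. Put $\widetilde\eta_r:=\widetilde J_r-(J'_r)^\flat$. The bound for \eqref{err}, applied to the primed data, gives
\[
\widetilde\eta_{r-1}=-q^{m'r}\big(\widetilde\eta_r+O(M_r)\big),\qquad \widetilde g_r-(g'_r)^\flat\ll e^{Crt}|\widetilde\eta_r|+M_r .
\]
For fixed $t$ the normalized theta tails $\widetilde J_r$ are bounded, so $\widetilde\eta_r$ grows at most exponentially. We may therefore iterate the recurrence towards infinity. Since $m'\ge d$, this yields
\[
|q|^{d\binom{r+1}2}|\widetilde\eta_r|\ll\sum_{s>r}|q|^{d\binom{s+1}2}M_s .
\]
Summing over $r$, we see as in \eqref{bound} that replacing $\widetilde g_r$ by $(g'_r)^\flat$ costs $O(t^{E/2-1})$.

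The substitution $q\mapsto q^{-1}$ multiplies $\phi_n(r)$ by $q^{-n^2}$. Hence
\[
-q^{2r}(g'_r)^\flat=(1-q^{2r+1})\sum_{n<n_0}\phi_n(r)q^n\cdot q^{-(n+1)^2}H_n(m',j,\ell;q^{-1}).
\]
By \eqref{finite},
\[
q^{-\mu}G^+_{\ell,j}=\sum_{n<n_0}\delta_nq^{-(n+1)^2}H_n(m',j,\ell;q^{-1})+O(t^{E/2-1}).
\]
The summands are exactly the terms of $F^*_{\ell,j}(q^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) By Proposition \ref{radial} with $\zeta=1$, the elements $F_{\ell,j}(q)$ and $F^*_{\ell,j}(q^{-1})$ have the same Taylor series at $q=1$. Habiro \cite{Ha} proved that an element of his ring is determined by this Taylor series, so \eqref{recip} holds. One of $m,m'$ is odd, so (a) or (b) now gives the expansion of $G^+_{\ell,j}$ at every $\zeta$. Lemma \ref{LZ} turns it into $q^\mu G^-_{\ell,j}\sim-F_{\ell,j}(q^{-1})=-F^*_{\ell,j}(q)$.

(ii) The conditions say that $\lambda:=a+b\sqrt D$ lies in $1+\ff$ and has norm $-p$. Every ray class, and hence every class in $\mathcal C$, contains infinitely many prime ideals of degree one. The element $1+4\sqrt D/d$ has negative norm, so the degree one primes in its class have such generators $\lambda$.

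The $\xi\in\cO$ with $p\mid\Nm\xi$ form the union of $\lambda\cO$ and $\overline\lambda\cO$, whose intersection is $\lambda\overline\lambda\cO$. Multiplication by $\lambda$ or $\overline\lambda$ preserves every $w\in W$, since both are $1$ modulo $\ff$. By inclusion-exclusion in \eqref{coef},
\[
A_w(pn)=2A_w(-n)-A_w(n/p).
\]
For $n>0$ this is \eqref{heckeneg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
(i) For $w\in W$ put
\[
A_w(n_0;\fa):=\frac14\sum_{\substack{\xi\in\fa/\varepsilon^{\Z}\\ \Nm\xi=-n_0\Nm\fa}}w(\xi).
\]
This is unchanged if $\fa$ is multiplied by some $\lambda\in1+\ff$ of positive norm, so it is a function on $\mathcal C$. If $n$ is prime to $2Dn_0$, an element $\xi$ of norm $-n_0n$ lies in exactly one ideal of norm $n$, namely $\xi\cO+n\cO$. Thus
\begin{equation}\label{split}
A_w(n_0n)=\sum_{\Nm\fa=n}A_w(n_0;\fa).
\end{equation}
From now on let $w=\chi_{m',j}\otimes\chi_{m,\ell}$. Fourier inversion on $\mathcal C$ gives (i), with
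\begin{equation}\label{cOmega}
c_\Omega(n_0):=\frac1{|\mathcal C|}\sum_{[\fa]\in\mathcal C}A_w(n_0;\fa)\overline{\Omega(\fa)}.
\end{equation}

(ii) For odd $n$, and with congruences taken modulo $n$, we have
\[
\chi_{n,j}(X)=(-1)^{j}\Big(\frac{-4}{nX}\Big)\big([X\equiv-2j]-[X\equiv2j]\big).
\]
Now $X\equiv a\pmod{m'}$ and $Y\equiv a\pmod m$, and $\big(\frac{-4}{DXY}\big)=-(-1)^b$ for odd $X,Y$. Hence $w$ is supported on elements of norm prime to $2D$, and on these
\[
w(a+b\sqrt D)=\frac{4(-1)^{\ell+j+1}}{\varphi(D)}\sum_{\omega,\omega'}\overline{\omega(2\ell)\omega'(2j)}\,(-1)^b\omega(a)\omega'(a).
\]
The units of $\cO$ are $\pm\varepsilon^{\Z}$, because $\varepsilon=m+1+\sqrt D$. The function $(-1)^b\omega(a)\omega'(a)$ is multiplicative on elements of norm prime to $2D$, and it is trivial on $-1$ and $\varepsilon$. It is therefore a character of the principal ideals, with $h$ extensions $\Omega$. By \eqref{coef}, $A(n)+A(-n)$ is the sum of $\frac12w(\xi)$ over the principal ideals $\xi\cO$ of norm $n$. Averaging over the $h$ extensions detects the principal ideals, which gives (ii).

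(iii) Let $p\equiv1\pmod N$. Up to the factor $p^{-1/2}$, the operator $T_p$ is the sum over the cosets of $\Gamma(N)$ in the set of integral matrices of determinant $p$ congruent to the identity modulo $N$. This set is stable under conjugation by $\SL_2(\Z)$, so $T_p$ commutes with the action of $\SL_2(\Z)$. We may therefore replace $G_w$ by $G_{\widehat w}$.

Let $\mathrm{Cl}$ be the class group of $\cO$. Choose squares $C_1,\dots,C_s$ in $\mathrm{Cl}$ such that the $2s$ classes $C_i^{\pm1}$ are distinct, with $s$ maximal. Then
\[
2s\ge h/|\mathrm{Cl}[2]|-|\mathrm{Cl}[2]|.
\]
Represent $C_i$ by $\fa_i\overline\fa_i^{\,-1}$, and choose degree one primes $\fp_i,\fp_i'$ in the class of this ideal in $\mathcal C$, with all norms $p_i,p_i'$ distinct. The norm modulo $N$ is well defined on $\mathcal C$, so $p_i\equiv1\pmod N$.

The coefficient of index $-p_k'$ in $T_{p_i}G_{\widehat w}$ is $A_{\widehat w}(-p_ip_k')$. We compute it from \eqref{split}, noting that $A_{\widehat w}(-1;\fa)=0$ unless $\fa$ is principal. If $i\ne k$, none of the four ideals of norm $p_ip_k'$ is principal. If $i=k$, exactly two are principal, and both are trivial in $\mathcal C$. So the coefficient is $2A_{\widehat w}(-1)[i=k]$. By \eqref{first}, the forms $T_{p_i}G_{\widehat w}$ are linearly independent.

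Siegel's theorem gives $h\log\varepsilon\ge D^{1/2-o(1)}$, and genus theory gives $|\mathrm{Cl}[2]|=D^{o(1)}$. Since $\varepsilon<4m'$ and $D>m^2$, we conclude that $s\ge m^{1-o(1)}$.\qed

\section{Further questions and outlook}\label{outlook}

Two problems are left open by these results.

{\bf 1).} For $m=2$ and $\ell=j=1$, the equality $q^\mu G^-_{\ell,j}=-F^*_{\ell,j}$ holds throughout the unit disc, by Cohen's theorem. This fails in general. For $m=5$, $d=2$, and $\ell=j=1$, the definitions and \eqref{coef} give
\[
F^*_{1,1}(q)=q+q^2+O(q^3),\qquad -q^\mu G^-_{1,1}=q-q^3+O(q^4).
\]
Our exact formula \eqref{heckeneg} involves an auxiliary prime. Is there a single series, comparable in simplicity to $F_{\ell,j}$, which equals $q^\mu G^-_{\ell,j}$ in the disc for every $m$?

{\bf 2).} The finiteness in Theorem \ref{thm3}(iii) rests on Siegel's theorem, so the proof gives no explicit bound for $m$. Which of the forms $G_{\ell,j}$ are eigenforms?

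\end{document}
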